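\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{restated}[1]
 {\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\ER}{\exists\mathbb R}

\title{Settling the Exact Complexity of Envy-Free Cake Cutting\\ with Additive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cake can always be cut into intervals, one per agent, so that no agent envies another. We prove that computing such a division exactly is FIXP-complete for additive valuations, which answers a question of Filos-Ratsikas, Hansen, H{\o}gh, and Hollender. Hardness holds when every density is continuous, consists of at most $30$ linear segments, and is arbitrarily close to uniform. It also holds when a correct order of the agents is supplied, and for chores. The reduction uses comparisons between pieces that are consistent only in the intended configuration, and shows that any deviation from it is at most half of itself. The same construction realizes every nonempty compact semialgebraic set defined over the rationals as a set of envy-free divisions. It also shows that deciding whether a given order of the agents admits an envy-free division is $\ER$-complete.
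\end{abstract}

\tableofcontents

\section{Introduction}

In \emph{cake cutting}, $n$ agents share a resource that is laid out along a line and whose value varies from place to place. The resource may be a night of telescope time, a stretch of road frontage, or a band of frequencies. In each case a fragmented share is of little use. The line is therefore cut at $n-1$ points, and every agent receives one interval.

The standard model gives each agent a density, whose integral over an interval is her value for it. Such valuations are called \emph{additive}. A division is \emph{envy-free} if the pieces can be handed out so that everyone likes her own piece at least as much as any other. This notion requires no comparison of utilities between agents, and it gives each agent at least a $1/n$ fraction of her value for the whole cake.

Stromquist \cite{Stromquist80} and Woodall \cite{Woodall80} proved that an envy-free division into intervals always exists; see also Su \cite{Su99}. Their arguments are topological. With three or more agents, no finite protocol can find such a division by querying the valuations \cite{Stromquist08}. When the valuations are given explicitly, the question becomes one of computational complexity.

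\begin{table}[t]
\centering
\caption{Exact envy-free division into intervals.}\label{tab:results}
\small
\begin{tabular}{llll}
\toprule
Task & Valuations & Complexity & Source\\
\midrule
Find a division & General preferences & FIXP-complete & \cite{FHHH}\\
 & Piecewise-constant densities & PPAD-complete & \cite{KRS}\\
 & Piecewise-linear densities & \textbf{FIXP-complete} & \textbf{Theorem~\ref{thm:main}}\\
\midrule
Test an order or a cut & Piecewise-constant densities & NP-hard & \cite{GHS}\\
 & Piecewise-linear densities & \textbf{\boldmath$\ER$-complete} & \textbf{Theorem~\ref{thm:decision}}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Hardness of Exact Division}

Exact cuts can be irrational. The appropriate class is therefore FIXP, which Etessami and Yannakakis \cite{EY} introduced for exact fixed points of algebraic maps. Two earlier results frame our question (see Table~\ref{tab:results}).
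\begin{itemize}[label=-,leftmargin=*]
\item Filos-Ratsikas, Hansen, H{\o}gh, and Hollender \cite{FHHH} prove FIXP-completeness for general preferences, under which the value of a piece may depend on all the cuts. Deng, Qi, and Saberi \cite{DQS} had shown that the approximate problem in this model is PPAD-complete.
\item Kawase, Roy, and Sanpui \cite{KRS} prove PPAD-completeness for additive valuations with piecewise-constant densities, for both approximate and exact divisions.
\end{itemize}
Neither result classifies the exact problem for additive valuations. General preferences can inspect a whole vector of cuts, whereas an additive value sees only the two ends of a piece. Piecewise-constant instances always have a rational solution, so they cannot encode an irrational fixed point. Filos-Ratsikas et al.\ \cite{FHHH} wrote:
\begin{quote}
``For the usual case of additive valuation functions [\ldots], the FIXP-hardness for exact equilibria, or even the PPAD-hardness for approximate equilibria is still a major open problem.''
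\end{quote}
The PPAD half is answered in \cite{KRS}. In November 2026, Shimizu \cite{Shimizu} listed the FIXP half among the important open completeness questions for that class. We answer it here.

For $0<\gamma<1$, call an instance \emph{$\gamma$-flat} if every density is continuous, is piecewise linear with at most $30$ segments, and takes values in $[1-\gamma,1+\gamma]$.

\begin{theorem}\label{thm:main}
Computing an exact envy-free division into intervals for additive valuations is FIXP-complete, both for cakes and for chores. For every fixed rational $\gamma\in(0,1)$, hardness holds on $\gamma$-flat instances, even when an order of the agents that admits an envy-free division is supplied.
\end{theorem}

Envy-freeness consists of inequalities, and a fixed-point computation needs equations. Two agents who compete for the same two pieces, and who compare them in the same way, supply an equation: both must be indifferent. We arrange such pairs along a tree. To carry a number from one part of the cake to another, we make an agent's value for her piece depend on where that piece lies. This dependence also disturbs her other comparison in the tree.

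We remove the disturbance with an idea of Liu, Tao, and Yan \cite{LTY}, who used it to prove FIXP-hardness of Hylland--Zeckhauser equilibria. They attach to each gate a compensation term that cancels its side effect in the intended state. They then bound the total error of the network by half of itself, which forces it to be zero. Their argument relies on market-clearing equations. We have only inequalities and an unknown order of the agents, so we derive the bound from the tree and from the fixed total length of the cake.

Linear segments are the simplest polynomial segments for which Theorem~\ref{thm:main} can hold, because constant segments give rational solutions. The theorem also separates small envy from proximity to an exact solution. Finding a division with small envy is in PPAD \cite{DQS}, while proximity has the following complexity.

\begin{corollary}\label{cor:strong}
For positive piecewise-linear densities, computing a vector within a given distance of an exact envy-free division is $\mathrm{FIXP}_a$-complete. For every constant $c<1/2$, locating one specified cut of some exact envy-free division to within $c$ is at least as hard as \textnormal{\textsc{PosSLP}} and \textnormal{\textsc{Square-Root Sum}}.
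\end{corollary}

\subsection{The Set of Envy-Free Divisions}

Our reduction is a bijection between fixed points and envy-free divisions, so it also describes which solution sets can occur. For rational piecewise-linear densities, the envy-free divisions form a nonempty compact semialgebraic set. Nothing else restricts their shape.

\begin{theorem}\label{thm:universal}
Let $K\subseteq[0,1]^d$ be a nonempty compact semialgebraic set defined over $\mathbb Q$, and let $\gamma\in(0,1)$ be rational. There is a $\gamma$-flat instance in which $d$ of the cuts, each rescaled by a rational affine map, give a homeomorphism from the set of envy-free divisions onto $K$.
\end{theorem}

Taking $K$ to be a point shows that every real number field is generated by a cut in the unique envy-free division of some instance. In particular, the cuts need not be expressible by radicals.

Goldberg, Hollender, and Suksompong \cite{GHS} prove that it is NP-hard to decide whether an envy-free division exists once the order of the agents or the position of a cut is prescribed. We determine the complexity of these questions for piecewise-linear densities.

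\begin{theorem}\label{thm:decision}
For every fixed rational $\gamma\in(0,1)$, it is $\ER$-complete to decide whether a $\gamma$-flat instance has
\textnormal{(a)} more than one envy-free division;
\textnormal{(b)} an envy-free division with a specified cut at a specified rational position; or
\textnormal{(c)} a division that is envy-free under a specified order of the agents.
\end{theorem}

\section{Preliminaries}

\paragraph{Notation.}
Let $[n]=\{1,\dots,n\}$ and $t_+=\max\{t,0\}$. We use the smooth step
\[
 \sigma(t)=
 \begin{cases}
 0,&t\le0,\\
 2t^2,&0\le t\le 1/2,\\
 1-2(1-t)^2,&1/2\le t\le1,\\
 1,&t\ge1.
 \end{cases}
\]
It maps $[0,1]$ bijectively onto itself, and its derivative is a tent of height $2$.

\paragraph{Agents and Valuations.}
The cake is $[0,1]$. Agent $a\in[n]$ has a continuous nondecreasing function $V_a$ with $V_a(0)=0$ and $V_a(1)=1$, and she values an interval at $v_a([x,x'])=V_a(x')-V_a(x)$. Her density is $V_a'$. In the general problem, $V_a$ is given by an algebraic circuit. Our hard instances list piecewise-linear densities explicitly by rational data, from which such a circuit is immediate.

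We treat cakes and chores together by a sign $\chi$. For a cake, $\chi=1$. For a chore, $\chi=-1$, the number $v_a$ is a cost, and we require $V_a$ to be strictly increasing. All our results hold for both signs.

\paragraph{Divisions.}
A \emph{division} is a vector of cuts $0=x_0\le x_1\le\dots\le x_n=1$, with pieces $P_j=[x_{j-1},x_j]$. An \emph{order} is a permutation $\pi$ of $[n]$, which gives $P_{\pi(a)}$ to agent $a$.

\begin{definition}[Envy-Free Division]
A division is \emph{envy-free under $\pi$} if $\chi v_a(P_{\pi(a)})\ge\chi v_a(P_j)$ for all $a,j\in[n]$. It is \emph{envy-free} if this holds for some $\pi$.
\end{definition}

\paragraph{Complexity Classes.}
An algebraic circuit uses rational constants and the operations $+,-,\times,/,\max,\min$. A \emph{separable linear} (SL) reduction maps instances in polynomial time. It recovers each coordinate of a solution as a rational affine function of one coordinate of any target solution, with indices and coefficients that are computable in polynomial time.

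\begin{definition}[FIXP \cite{EY}]
A search problem is in FIXP if it has an SL reduction to finding a fixed point of a continuous self-map of a cube that is given by an algebraic circuit.
\end{definition}

The class $\mathrm{FIXP}_a$ is the discrete counterpart. Its problems ask for a rational vector within distance $\varepsilon$ of an exact solution in the maximum norm, with $\varepsilon$ in binary. The class $\ER$ consists of the decision problems that reduce in polynomial time to the existential theory of the reals.

\section{FIXP-Completeness}

\begin{restated}{thm:main}
Computing an exact envy-free division into intervals for additive valuations is FIXP-complete, both for cakes and for chores. For every fixed rational $\gamma\in(0,1)$, hardness holds on $\gamma$-flat instances, even when an order of the agents that admits an envy-free division is supplied.
\end{restated}

\subsection{Overview of the Reduction}

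Figure~\ref{fig:chain} shows the three stages. The first is known. We state all three here and deduce Theorem~\ref{thm:main}. Sections~\ref{sec:separable} and~\ref{sec:cake} then carry out the two new stages, with supporting lemmas proved in Appendix~\ref{app:details}.

\begin{figure}[ht]
\centering\small
\fbox{\parbox{2.6cm}{\centering\textsc{Three-Player}\\\textsc{Nash}}}
$\to$
\fbox{\parbox{2.6cm}{\centering\textsc{Smooth}\\\textsc{Fixed Point}}}
$\to$
\fbox{\parbox{2.6cm}{\centering\textsc{Separable}\\\textsc{Fixed Point}}}
$\to$
\fbox{\parbox{2.6cm}{\centering\textsc{Envy-Free}\\\textsc{Division}}}
\caption{From Games to Cakes}\label{fig:chain}
\end{figure}

\paragraph{From \textnormal{\textsc{Three-Player Nash}} to \textnormal{\textsc{Smooth Fixed Point}}.}
Continuous densities call for differentiable gates, and densities close to uniform call for small intermediate values. We start from a problem with both features.

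\begin{definition}[\textsc{Smooth Fixed Point}]\leavevmode\par\noindent
\textbf{Input:} A circuit computing a map $F:[0,1]^d\to[0,1]^d$, whose gates are rational constants, sums, products, and $t\mapsto (t_+)^2$; and a unary integer $B\ge1$ that bounds the absolute value of every gate on $[0,1]^d$.

\noindent\textbf{Output:} A point $u\in[0,1]^d$ with $F(u)=u$.
\end{definition}

\begin{theorem}[{\cite[Theorem~3.2 and its proof]{LTY}}]\label{thm:quadratic}
From a three-player game one can compute in polynomial time a self-map of a cube $[0,1]^d$ with two properties. Each coordinate is an explicit sum of monomials of degree at most two, with rational coefficients in $[-1,1]$. At every fixed point, designated coordinates form a Nash equilibrium.
\end{theorem}

Such a map is an instance of \textsc{Smooth Fixed Point}, with $B$ the total number of monomials. Three-player Nash equilibrium is FIXP-complete \cite{EY}, so \textsc{Smooth Fixed Point} is FIXP-hard.

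\paragraph{From \textnormal{\textsc{Smooth Fixed Point}} to \textnormal{\textsc{Separable Fixed Point}} \textnormal{(Section~\ref{sec:separable})}.}
An additive value is a difference of two functions of one cut each. We therefore rewrite the circuit with sums of univariate functions. By a \emph{spline} we mean a continuously differentiable function $\varphi:\R\to\R$ that vanishes outside a bounded interval, and whose derivative on that interval is piecewise linear with rational data and at most eight segments.

\begin{definition}[\textsc{Separable Fixed Point}]\leavevmode\par\noindent
\textbf{Input:} For each $i\in[m]$, a nonempty list $\mathcal T_i$ of \emph{terms} $(\varphi,r)$, where $\varphi$ is a spline and $r\in[m]$; and a unary integer $L\ge1$ such that every listed spline satisfies $|\varphi|,|\varphi'|\le L$ and vanishes outside $[-L,L]$.

\noindent\textbf{Output:} A vector $z\in\R^m$ with
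\begin{equation}\label{eq:system}
 z_i=\sum_{(\varphi,r)\in\mathcal T_i}\varphi(z_r)\qquad(i\in[m]).
\end{equation}
\end{definition}

We say that the term $(\varphi,r)$ \emph{reads} $z_r$.

\begin{theorem}\label{thm:separable}
From an instance $F$ of \textnormal{\textsc{Smooth Fixed Point}} one can compute in polynomial time a system \eqref{eq:system} such that $z\mapsto(z_1,\dots,z_d)$ is a bijection from its solutions onto the fixed points of $F$. For each $i\le d$, the system contains a term $(\varphi,i)$ with $\varphi(t)=-t$ on $[0,1]$.
\end{theorem}

\paragraph{From \textnormal{\textsc{Separable Fixed Point}} to \textnormal{\textsc{Envy-Free Division}} \textnormal{(Section~\ref{sec:cake})}.}
The last stage stores each variable as the displacement of a cut from its position in the equal division.

\begin{theorem}\label{thm:cake}
Given a system \eqref{eq:system}, a sign $\chi$, and a rational $\gamma\in(0,1)$, one can compute a $\gamma$-flat instance with $n$ agents, indices $c_1,\dots,c_m$, a rational $\delta>0$, and an integer $M\ge1$ with the following properties.
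\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
\item The formula $z_i=(nx_{c_i}-c_i)/\delta$ is a bijection from the envy-free divisions onto the solutions of \eqref{eq:system}.
\item Every envy-free division is envy-free under the identity order.
\item For each term $(\varphi,r)$, a piece with known index has length $(1+\delta\varphi(z_r)/M)/n$ in every envy-free division.
\end{enumerate}
The running time is polynomial in the input length and $1/\gamma$.
\end{theorem}

Membership for cakes is due to \cite{FHHH}. Appendix~\ref{app:membership} derives the following form, which includes chores, from their theorem.

\begin{proposition}\label{prop:membership}
For both signs $\chi$, computing an envy-free division for additive valuations given by algebraic circuits is in FIXP.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compose Theorems~\ref{thm:quadratic}, \ref{thm:separable}, and~\ref{thm:cake}. By Theorem~\ref{thm:cake}(i), every envy-free division yields a Nash equilibrium in which each probability is a rational affine function of one cut. This is an SL reduction. If divisions are instead represented by their piece lengths, we obtain an SL reduction from part (iii) and the last assertion of Theorem~\ref{thm:separable}. By part (ii), the identity order may be supplied with the instance. Proposition~\ref{prop:membership} gives membership.
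\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strong}]
The coefficients of an SL reduction have polynomial bit length, so it changes the required precision by only polynomially many bits. The first claim thus follows from Theorem~\ref{thm:main}.

Etessami and Yannakakis \cite{EY} show that, for every constant $c'<1/2$, approximating one specified probability of some Nash equilibrium of a three-player game to within $c'$ is hard for \textsc{PosSLP} and \textsc{Square-Root Sum}. In our instance, that probability $p$ places a cut $x_j$ at $(j+\delta p)/n$. Fix a rational $\beta\in(0,1/2)$ with $c/(1-2\beta)<1/2$. Reparametrize the cake by the increasing bijection with three linear segments that maps $[j/n,(j+\delta)/n]$ onto $[\beta,1-\beta]$. This preserves envy-freeness and leaves the densities positive and piecewise linear, with jumps. The cut moves to $\beta+(1-2\beta)p$, so locating it to within $c$ determines $p$ to within $c/(1-2\beta)$.
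\end{proof}

\subsection{From Smooth Fixed Point to Separable Fixed Point}\label{sec:separable}

Products reduce to sums and squares. The only other task is to keep the variables in the cube without using a nonsmooth truncation.

\subsubsection{Construction}

\paragraph{1. Prepare the Splines.}
Let $\psi$ be a constant of absolute value at most $B$, or one of the functions $\mathrm{id}(t)=t$, $\mathrm{sq}(t)=t^2$, and $\mathrm{sq}_+(t)=(t_+)^2$. Define $\widehat\psi=\psi$ on $[-2B,2B]$. On $[2B,2B+1]$, let its derivative go linearly to zero. For $t\ge 2B+1$, put
\[
 \widehat\psi(t)=\widehat\psi(2B+1)\bigl(1-\sigma(t-2B-1)\bigr).
\]
Continue in the same way to the left of $-2B$. The derivative has at most two segments in the middle and three on each side. Moreover, $|\widehat\psi|\le6B^2$ and $|\widehat\psi{}'|\le12B^2$.

We need two more splines. Let $S(t)=\sigma(t)-\sigma(t-3)$. It takes values in $[0,1]$, vanishes for $t\le0$, and equals one on $[1,3]$. Let $T$ satisfy $T(0)=0$, and let $T'$ vanish outside $[-3,4]$ and interpolate linearly the values
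\[
 0,\ -\tfrac12,\ 0,\ 1,\ 1,\ 0,\ -\tfrac32,\ 0
 \qquad\text{at}\qquad -3,-2,\dots,4.
\]
Then $T$ vanishes outside $[-3,4]$ and $|T|\le3/2$. Since $T'<1$ outside $[0,1]$,
\begin{equation}\label{eq:T}
 T(t)>t\ \ (t<0),\qquad T(t)=t\ \ (0\le t\le1),\qquad T(t)<t\ \ (t>1).
\end{equation}
All these splines respect the bound $L=12B^2$.

\paragraph{2. Encode the Gates.}
The first $d$ variables are the circuit inputs $u_1,\dots,u_d$. Give every gate a variable $w$, and write $w_1,w_2$ for the variables of its inputs. A constant gate $c$ has the equation $w=\widehat c(u_1)$. A sum has $w=\widehat{\mathrm{id}}(w_1)+\widehat{\mathrm{id}}(w_2)$, and a gate $(t_+)^2$ has $w=\widehat{\mathrm{sq}_+}(w_1)$. A product has one extra variable $w'$ and the equations
\[
 w'=\widehat{\mathrm{id}}(w_1)+\widehat{\mathrm{id}}(w_2),\qquad
 w=\tfrac12\widehat{\mathrm{sq}}(w')-\tfrac12\widehat{\mathrm{sq}}(w_1)-\tfrac12\widehat{\mathrm{sq}}(w_2).
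\]

\paragraph{3. Close the Loop.}
Let $f_i$ be the variable of the $i$th circuit output. Add a variable $y_i$ and the equations
\begin{equation}\label{eq:loop}
 u_i=S(y_i),\qquad y_i=T(y_i)+\widehat{\mathrm{id}}(f_i)-\widehat{\mathrm{id}}(u_i).
\end{equation}
Imposing a condition through a variable that feeds back into itself is the pseudogate device of \cite{FHHH}, here in a smooth form.

\subsubsection{Proof of Correctness}

\begin{proof}[Proof of Theorem~\ref{thm:separable}]
In any solution, $u\in[0,1]^d$ because $S$ takes values in $[0,1]$. By induction along the circuit, every argument of a spline in a gate equation lies in $[-2B,2B]$, and every gate variable equals the value of its gate at $u$. Hence $y_i=T(y_i)+F_i(u)-u_i$, and in particular $|y_i|\le5/2$.

If $y_i>1$, then $u_i=1\ge F_i(u)$, so $y_i\le T(y_i)$. If $y_i<0$, then $u_i=0\le F_i(u)$, so $y_i\ge T(y_i)$. Both conclusions contradict \eqref{eq:T}. Thus $y_i\in[0,1]$ and $F_i(u)=u_i$.

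Conversely, a fixed point $u$ extends to a solution if we evaluate the circuit and take the point $y_i\in[0,1]$ with $\sigma(y_i)=u_i$. By the preceding paragraphs, this is its only extension. The last term of \eqref{eq:loop} is the promised linear term, and the system has polynomial size.
\end{proof}

\subsection{From Separable Fixed Point to Envy-Free Division}\label{sec:cake}

We work on the cake $[0,n]$ with unnormalized valuations and rescale at the end. For a division of $[0,n]$, define the \emph{offset} of cut $j$ and the \emph{excess length} of piece $j$ by
\[
 \xi_j=x_j-j,\qquad s_j=\xi_j-\xi_{j-1}=|P_j|-1.
\]
Thus $\xi_0=\xi_n=0$ and $\sum_js_j=0$.

A run of pieces of length one carries the same offset on all its cuts. We give each variable such a run, called its \emph{plateau}. The pieces before the plateau raise the offset from zero to a multiple of the right side of \eqref{eq:system}. The pieces after it return the offset to zero.

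\subsubsection{Construction}

\paragraph{1. Split the Terms.}
Let $W$ be the total number of terms. Choose the least power of two $M$ for which the numbers
\[
 n=2m+6MW,\qquad \Delta=\lfloor\log_2n\rfloor+2,\qquad \kappa=L/M
\]
satisfy
\begin{equation}\label{eq:kappa}
 \kappa\le\min\Bigl\{\frac\gamma4,\ \frac1{20\Delta}\Bigr\}.
\end{equation}
Since $\Delta$ grows only logarithmically with $M$, both $M$ and $n$ are polynomial in $m,W,L$, and $1/\gamma$. Put
\[
 b=\frac{\gamma}{200n},\qquad \delta=\frac{b}{4nL}.
\]
Replace every term $(\varphi,r)$ by $M$ \emph{copies}, each associated with the function $\alpha(\xi)=(\delta/M)\,\varphi(\xi/\delta)$. Then
\begin{equation}\label{eq:alpha}
 |\alpha'|\le\kappa,\qquad |\alpha|\le\frac b{4n},\qquad
 \alpha(\xi)=0\quad\text{for }|\xi|\ge\frac b{4n}.
\end{equation}

\paragraph{2. Lay Out the Pieces.}
Split the indices $1,\dots,n$ into $m$ consecutive blocks. From left to right, block $i$ consists of:
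\begin{itemize}[leftmargin=*]
\item an \emph{ascent}, with one index for each copy of a term in $\mathcal T_i$;
\item a \emph{plateau}, with one \emph{spacer}, then four consecutive indices for each copy of a term (from any list) that reads $z_i$, and then a second spacer;
\item a \emph{descent}, with one index for each copy of a term in $\mathcal T_i$.
\end{itemize}
This uses six indices per copy and two more per block, so $n$ in all. Let $c_i$ be the first spacer of block $i$.

Consider a copy with function $\alpha$, plateau indices $j,\dots,j+3$, ascent index $k^+$, and descent index $k^-$. It defines two \emph{wires}
\begin{equation}\label{eq:twins}
 (j,\ j+1,\ k^+,\ \alpha)\qquad\text{and}\qquad(j+2,\ j+3,\ k^-,\ -\alpha).
\end{equation}
We write a general wire as $(h,g,k,\alpha)$, with the sign included in $\alpha$. Its \emph{anchor} is $h$, its \emph{probe} is $g=h+1$, and its \emph{target} is $k$. Each index is a spacer or belongs to exactly one wire. The purpose of a wire is to enforce $s_k=\alpha(\xi_g)$.

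\paragraph{3. Build the Tree.}
Arrange the spacers and anchors in a rooted binary tree of depth at most $\lfloor\log_2n\rfloor$. For each wire, attach its probe as an additional child of its anchor, and attach its target as a child of its probe. The result is a tree on $[n]$ of depth at most $\Delta$. Let $\Gamma(a)$ consist of $a$ and its neighbors in this tree. Then $|\Gamma(a)|\le5$, and $|\Gamma(a)|\le4$ for a spacer.

\paragraph{4. Define the Valuations.}
There is one agent for each index. Agent $a$ has
\begin{equation}\label{eq:V}
 V_a(x)=x+\chi b\sum_{j\in\Gamma(a)}\sigma_j(x)+Q_a(x),
 \qquad \sigma_j(x)=\sigma\bigl(2(x-j)+\tfrac32\bigr).
\end{equation}
The function $\sigma_j$ rises from zero to one on $[j-\frac34,j-\frac14]$. It gives the agent a bonus of $b$ for the middle of the $j$th unit interval. For spacers and anchors, $Q_a=0$. For each wire $(h,g,k,\alpha)$,
\begin{equation}\label{eq:Q}
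 Q_k(x)=\alpha(x-g),\qquad
 Q_g(x)=\alpha(x-g)\ \underbrace{{}-\alpha\bigl(x-(g-2)\bigr)}_{\text{compensation}}.
\end{equation}
The final instance on $[0,1]$ uses the functions $x\mapsto V_a(nx)/V_a(n)$. This rescaling does not affect envy-freeness.

\subsubsection{Proof of Correctness}

We state five lemmas and deduce Theorem~\ref{thm:cake}. Their proofs are in Appendix~\ref{app:cake}. The first checks the shape of the instance.

\begin{lemma}\label{lem:flat}
The rescaled instance is $\gamma$-flat, and $|V_a(x)-x|\le6b$ for all $a\in[n]$ and $x\in[0,n]$.
\end{lemma}

\paragraph{Locating the Cuts and the Agents.}
Call a division \emph{aligned} if $|\xi_j|\le1/4$ for every $j$. Values that are close to lengths force alignment, as in the hardness proof of \cite{HR} for non-monotone valuations.

\begin{lemma}\label{lem:aligned}
For any valuations on $[0,n]$ with $|V_a(x)-x|\le6b$ for all $a$ and $x$, every envy-free division is aligned.
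\end{lemma}

In an aligned division, $P_j$ contains the whole interval on which $\sigma_j$ rises. Therefore
\begin{equation}\label{eq:values}
 v_a(P_j)=1+s_j+\chi b\,\mathbf 1[j\in\Gamma(a)]+q_{aj},
 \qquad q_{aj}=Q_a(x_j)-Q_a(x_{j-1}).
\end{equation}
For a wire $(h,g,k,\alpha)$, the functions $Q_g$ and $Q_k$ vanish at every cut other than $x_{g-2}$ and $x_g$. No piece has both of these as endpoints, so $|q_{aj}|\le b/(4n)$ for all $a,j$. The four pieces that touch these two cuts lie on a plateau, so none of them is $P_k$. Among pairs with $j\in\Gamma(a)$, the only entries that can be nonzero are thus
\begin{equation}\label{eq:q}
 q_{kg}=q_{gg}=\alpha(\xi_g),\qquad q_{gh}=\alpha(\xi_{g-2}).
\end{equation}

The bonuses outweigh all these perturbations together, which restricts the order.

\begin{lemma}\label{lem:swaps}
If a division is envy-free under $\pi$, then $\pi(a)\in\Gamma(a)$ and $\pi(\pi(a))=a$ for every agent $a$.
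\end{lemma}

\paragraph{Why Compensation Is Needed.}
The probe and the target of a wire both add $\alpha(\xi_g)$ to the value of $P_g$. They therefore compare $P_g$ with $P_k$ in the same way. The anchor adds nothing. Without the last term of \eqref{eq:Q}, the probe and the anchor would disagree about $P_g$ and $P_h$ by $\alpha(\xi_g)$, which is as large as the signal itself. With that term, they disagree by
\[
 \alpha(\xi_g)-\alpha(\xi_{g-2}).
\]
This is zero if $P_h$ and $P_g$ have length one. However, those lengths are enforced by the very comparisons that the disagreement disturbs. We break the circle with a quantitative estimate.

\paragraph{Bounding the Error on an Edge.}
Fix an envy-free division. Define the \emph{errors}
\begin{equation}\label{eq:errors}
 e_j=s_j\quad\text{for a plateau index }j,\qquad
 e_k=s_k-\alpha(\xi_g)\quad\text{for a wire }(h,g,k,\alpha),
\end{equation}
and let $E=\max_{j\in[n]}|e_j|$.

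\begin{lemma}\label{lem:edge}
For every tree edge $\{a,j\}$, we have $|e_a-e_j|\le4\kappa E$.
\end{lemma}

\paragraph{Forcing Exactness.}
Lemma~\ref{lem:edge} makes all errors nearly equal. Their mean is nearly zero, because the excess lengths sum to zero and the two wires in \eqref{eq:twins} almost cancel. Together these facts give $E\le10\Delta\kappa E\le E/2$.

\begin{lemma}\label{lem:exact}
In every envy-free division, $E=0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cake}]
The instance has polynomially many agents and rational data of polynomial length. It is $\gamma$-flat by Lemma~\ref{lem:flat}.

\emph{From divisions to solutions.}
Take an envy-free division and put $z_i=\xi_{c_i}/\delta$. By Lemma~\ref{lem:exact}, every plateau piece has length one. Hence both endpoints of every piece on plateau $i$ have offset $\delta z_i$. By the same lemma, each copy of a term $(\varphi,r)$ satisfies
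\begin{equation}\label{eq:lengths}
 s_{k^+}=\frac\delta M\,\varphi(z_r),\qquad s_{k^-}=-\frac\delta M\,\varphi(z_r).
\end{equation}
This proves (iii). It also shows that the excess lengths in each block sum to zero, so every block starts at offset zero. Summing over the ascent of block $i$ gives
\[
 \delta z_i=\sum_{(\varphi,r)\in\mathcal T_i}M\cdot\frac\delta M\,\varphi(z_r).
\]
Thus $z$ solves \eqref{eq:system}. Since $z$ determines every length, the map from envy-free divisions to solutions is injective.

\emph{From solutions to divisions.}
Let $z$ solve \eqref{eq:system}. Give every plateau piece length one, and define the other lengths by \eqref{eq:lengths}. The lengths sum to $n$ and $|s_j|\le b/(4n)$, so this is an aligned division. By \eqref{eq:system}, the offset on plateau $i$ is $\delta z_i$. Every wire therefore has $\xi_g=\xi_{g-2}$ and $s_k=\alpha(\xi_g)$.

By \eqref{eq:values} and \eqref{eq:q}, a spacer or anchor $a$ values every $P_j$ with $j\in\Gamma(a)$ at $1+\chi b$. A probe or target $a$ values every such piece at $1+\chi b+\alpha(\xi_g)$. For $j\notin\Gamma(a)$,
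\[
 \chi\bigl(v_a(P_a)-v_a(P_j)\bigr)\ge b-|s_a|-|s_j|-|q_{aa}|-|q_{aj}|\ge b-\frac bn>0.
\]
The division is thus envy-free under the identity order, and it maps to $z$. This proves (i). By injectivity, every envy-free division arises in this way, which proves (ii).
\end{proof}

\section{The Set of Envy-Free Divisions}

Theorems~\ref{thm:separable} and~\ref{thm:cake} turn any instance $F$ of \textsc{Smooth Fixed Point} into a $\gamma$-flat instance, which we call \emph{the cake of $F$}. Its envy-free divisions correspond bijectively to the fixed points of $F$ through $u_i=(nx_{c_i}-c_i)/\delta$. The set of envy-free divisions is compact, so this continuous bijection is a homeomorphism. We now choose $F$ to have prescribed fixed points. The classical way to do so is to move every point outside a given set toward a fixed base point \cite{Robbins}.

\subsection{Universality}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
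The finiteness theorem \cite[Theorem~2.7.2]{BCR} states that a closed semialgebraic set over a real closed field is a finite union of sets defined by finitely many weak polynomial inequalities. Apply it over the real algebraic numbers and use the Tarski--Seidenberg transfer principle. This gives
\[
 K=\bigcup_i\bigcap_j\{u\in\R^d:p_{ij}(u)\ge0\}
\]
with real algebraic coefficients, and a point $u^*\in K$ with real algebraic coordinates. The function
\[
 H(u)=\prod_i\sum_j\bigl((-p_{ij}(u))_+\bigr)^2
\]
is nonnegative and vanishes exactly on $K$.

Our circuits allow only rational constants, so we generate the others as fixed points. For each irrational number $\theta$ among the coefficients and the coordinates of $u^*$, choose rationals $\theta^-<\theta<\theta^+$ such that $\theta$ is the only root of its minimal polynomial $\mu_\theta$ in $[\theta^-,\theta^+]$. If $\theta$ is a coordinate of $u^*$, choose this interval inside $[0,1]$. The root is simple, so after changing the sign of $\mu_\theta$ if necessary we have $\mu_\theta(\theta^-)>0>\mu_\theta(\theta^+)$.

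Add a coordinate $r_\theta\in[0,1]$ and put $\widetilde\theta=\theta^-+(\theta^+-\theta^-)r_\theta$. Replacing each $\theta$ by $\widetilde\theta$ gives functions $H(u,r)\ge0$ and $u^*(r)\in[0,1]^d$. For a rational $\eta>0$, define $F$ by
\[
 u\mapsto u+\eta H(u,r)\bigl(u^*(r)-u\bigr),\qquad
 r_\theta\mapsto r_\theta+\eta\,\mu_\theta(\widetilde\theta).
\]
Choose $\eta$ so small that $\eta H\le1$ on the cube and each map of $r_\theta$ is increasing on $[0,1]$. The first expression is then a convex combination of two points of $[0,1]^d$. The second moves $0$ up and $1$ down, so it maps $[0,1]$ into itself. Thus $F$, with a sufficiently large $B$, is an instance of \textsc{Smooth Fixed Point}.

The coordinate $r_\theta$ is fixed exactly when $\widetilde\theta=\theta$. When all of them are fixed, $u$ is fixed exactly when $H(u)=0$ or $u=u^*$, that is, when $u\in K$. Projection onto $u$ is therefore a homeomorphism from the fixed points onto $K$, and the cake of $F$ has the required property.
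\end{proof}

\subsection{Decision Problems}

We reduce from \textsc{ETR-INV}, which is $\ER$-complete \cite{AAM}. It asks whether a list of equations of the forms $X=1$, $X+Y=Z$, and $XY=1$ has a solution with all variables in $[1/2,2]$.

\begin{proof}[Proof of Theorem~\ref{thm:decision}]
Each question is expressed by an existential formula of polynomial size over the reals, with variables for the cuts and $0/1$ variables for the order. It remains to prove hardness.

\emph{Parts (a) and (b).}
Given $J$ equations in $X_1,\dots,X_d$, substitute $X_i=\frac12+\frac32u_i$ and add a coordinate $u_0$. Let $H(u)$ be $(1-u_0)^2$ plus the sum of the squared residuals of the equations. On $[0,1]^{d+1}$, each residual has absolute value at most $4$, so $0\le H\le16J+1$. The map
\[
 F(u)=\Bigl(1-\frac{H(u)}{16J+1}\Bigr)u
\]
is an instance of \textsc{Smooth Fixed Point} with $B=O(J)$. Its fixed points are the origin, where $u_0=0$, and the solutions of the equations, where $u_0=1$. Let $j$ be the index $c_i$ that belongs to $u_0$ in the cake of $F$. The equations are solvable if and only if this cake has a second envy-free division. They are also solvable if and only if it has an envy-free division whose $j$th cut is at $(j+\delta)/n$.

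\emph{Part (c).}
We change one valuation so that the identity order fails at the origin. Work on $[0,n]$. The separable system has at least six variables, so there are at least twelve spacers. Choose a spacer $a\notin\Gamma(j)\cup\Gamma(j+1)$, so that $j,j+1\notin\Gamma(a)$, and replace $V_a$ by
\[
 \widetilde V_a(x)=V_a(x)+\chi b\,\sigma_{j+1}(x)
     +\chi\,\frac{\kappa\delta}2\,\sigma\Bigl(\frac{x-j}\delta\Bigr).
\]
Her density now differs from one by at most six tents with disjoint supports, each of height at most $\gamma/4$, and $|\widetilde V_a(x)-x|\le6b$. The proof of Lemma~\ref{lem:flat} shows that the rescaled instance is still $\gamma$-flat.

Suppose a division of the new instance is envy-free under the identity order. It is aligned by Lemma~\ref{lem:aligned}. The density changed only within $[j,j+\frac34]\subseteq P_j\cup P_{j+1}$, and only by making this region more attractive to $a$. Her value for $P_a$ is unchanged, so the division is also envy-free in the original instance.

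It therefore suffices to examine the envy-free divisions of the original instance. Each is envy-free there under the identity order and has $x_j=j+\delta u_0$ with $u_0\in\{0,1\}$. The plateau pieces $P_a,P_j,P_{j+1}$ have length one, and their new values to $a$ are
\[
 1+\chi b,\qquad 1+\chi\,\frac{\kappa\delta}2\,u_0,\qquad
 1+\chi b+\chi\,\frac{\kappa\delta}2\,(1-u_0).
\]
All other values are unchanged. Since $0<\kappa\delta/2<b$, the identity order remains envy-free exactly when $u_0=1$. It thus admits an envy-free division if and only if the equations are solvable.
\end{proof}

\section{Conclusion}

Additivity does not make exact envy-free division easier than it is for general preferences. The problem is FIXP-complete for continuous piecewise-linear densities that are almost uniform, and the resulting solution sets include all nonempty compact semialgebraic sets over $\mathbb Q$ up to homeomorphism. The proof turns comparisons along a tree into exact equations by bounding their common error in terms of itself.

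We did not optimize the number of linear segments, and the least number that gives FIXP-hardness is unknown. Our reduction also uses a growing number of agents. We leave open whether approximating exact cuts is $\mathrm{FIXP}_a$-hard for a fixed number of agents whose valuations are given by algebraic circuits.

\section*{Use of AI Tools}
An AI model produced the constructions, proofs, and text of this paper. No proof depends on a machine computation.

\appendix

\section{Additional Related Work}

Most algorithmic work on division into intervals concerns approximate envy-freeness. Polynomial-time algorithms achieve additive envy $1/3$ \cite{GHS} and $1/4+o(1)$ \cite{BK}, and arbitrary precision is attainable under monotone likelihood ratios \cite{BR}. The dependence on the precision for a fixed number of agents is studied in \cite{DQS,BN,HR}, and most recently by Filos-Ratsikas, Hollender, Latifian, and Tyrovolas \cite{FHLT} and by Mackenzie and Suzuki \cite{MS}. The result closest to ours is the PPAD-completeness theorem of Kawase, Roy, and Sanpui \cite{KRS}. Our proofs do not rely on it.

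Other FIXP-hard problems include exact consensus halving \cite{DFMS}, where the definition already consists of equations, and several equilibrium problems in auctions \cite{Shimizu,HLY}. From the work of Liu, Tao, and Yan \cite{LTY} we take Theorem~\ref{thm:quadratic} and the strategy of combining compensation with a self-bounding error estimate. Theorems~\ref{thm:universal} and~\ref{thm:decision} are analogues of Datta's universality theorem for Nash equilibria \cite{Datta} and of the $\ER$-completeness results of Schaefer and \v{S}tefankovi\v{c} \cite{SS}.

\section{Technical Details of the Reduction}\label{app:details}

\subsection{Omitted Proofs for Section~\ref{sec:cake}}\label{app:cake}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
The bonuses in \eqref{eq:V} sum to at most $5b$. The summands in \eqref{eq:Q} have disjoint supports, so $|Q_a|\le b/(4n)$. Hence $|V_a(x)-x|\le6b$. Each summand of $Q_a$ is supported within distance $b/(4n)<1/4$ of an integer in $[1,n-1]$. In particular, $V_a(0)=0$, and the derivatives of all bonuses and all summands of $Q_a$ have disjoint supports. By \eqref{eq:kappa} and \eqref{eq:alpha},
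\[
 |V_a'-1|\le\max\{4b,\kappa\}\le\gamma/4,\qquad
 |V_a(n)/n-1|\le6b\le\gamma/4.
\]
The normalized density $nV_a'(nx)/V_a(n)$ therefore lies between $\frac{1-\gamma/4}{1+\gamma/4}\ge1-\gamma$ and $\frac{1+\gamma/4}{1-\gamma/4}\le1+\gamma$.

Every summand of \eqref{eq:V} has a continuous piecewise-linear derivative. The density of a probe consists of three tents, two spline derivatives, and at most six constant stretches, so it has at most $6+16+6=28$ segments. The density of any other agent has at most $16$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:aligned}]
Every agent's value for an interval is within $12b$ of its length. For $\chi=1$, the holder of a shortest piece does not envy a longest piece. For $\chi=-1$, the holder of a longest piece does not envy a shortest piece. In both cases, any two lengths differ by at most $24b$. Their mean is one, so $|s_j|\le24b$ and $|\xi_j|\le24nb<1/4$.
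\end{proof}

The next proof is the familiar argument from rent division that an envy-free assignment maximizes total value \cite{ADG}. Lengths play the role of money.

\begin{proof}[Proof of Lemma~\ref{lem:swaps}]
The division is aligned by Lemmas~\ref{lem:flat} and~\ref{lem:aligned}, so \eqref{eq:values} applies. Sum the inequalities $\chi\bigl(v_a(P_{\pi(a)})-v_a(P_a)\bigr)\ge0$ over all agents. The lengths cancel because $\pi$ is a permutation. If $N$ agents have $\pi(a)\notin\Gamma(a)$, we obtain
\[
 0\le-bN+2n\cdot\frac b{4n}.
\]
Thus $N=0$. A cycle of $\pi$ of length at least three would now be a cycle in the tree. Every cycle of $\pi$ therefore has length one or two.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
Let the division be envy-free under $\pi$. For $j\in\Gamma(a)$, define the margin
\[
 D_{aj}=\chi\bigl(v_a(P_a)-v_a(P_j)\bigr),
\]
and put $\omega=2\kappa E$.

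\emph{Opposite margins nearly cancel.}
We evaluate the margins by \eqref{eq:values}, \eqref{eq:q}, and \eqref{eq:errors}. If $a$ and $j$ are both spacers or anchors, then $D_{aj}=\chi(e_a-e_j)=-D_{ja}$. For a wire $(h,g,k,\alpha)$,
\begin{align*}
 D_{hg}&=\chi(e_h-e_g),&
 D_{gh}&=-D_{hg}+\chi\bigl(\alpha(\xi_g)-\alpha(\xi_{g-2})\bigr),\\
 D_{gk}&=\chi\bigl(s_g+\alpha(\xi_g)-s_k\bigr)=\chi(e_g-e_k),&
 D_{kg}&=-D_{gk}.
\end{align*}
Since $\xi_g-\xi_{g-2}=s_h+s_g=e_h+e_g$, the slope bound in \eqref{eq:alpha} gives
\begin{equation}\label{eq:mismatch}
 |\alpha(\xi_g)-\alpha(\xi_{g-2})|\le\omega.
\end{equation}
Hence, for every parent $a$ and child $j$,
\begin{equation}\label{eq:margins}
 D_{aj}=\chi(e_a-e_j),\qquad |D_{aj}+D_{ja}|\le\omega.
\end{equation}

\emph{No agent gains much from a swap.}
Let $\rho_a=-D_{a\pi(a)}$ be the gain of agent $a$ from holding $P_{\pi(a)}$ in place of $P_a$. This is defined by Lemma~\ref{lem:swaps}, and it is nonnegative by envy-freeness. If $\pi(a)=a$, then $\rho_a=0$. Otherwise $a$ swaps with a tree neighbor $a'$, and \eqref{eq:margins} gives
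\[
 \rho_a\le\rho_a+\rho_{a'}=-(D_{aa'}+D_{a'a})\le\omega.
\]

\emph{Every margin is small.}
Agent $a$ does not envy $P_j$, so $D_{aj}\ge-\rho_a\ge-\omega$ for every $j\in\Gamma(a)$. Apply this in both directions of a tree edge. By \eqref{eq:margins},
\[
 -\omega\le D_{aj}\le\omega-D_{ja}\le2\omega.
\]
Thus $|e_a-e_j|\le2\omega=4\kappa E$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
Keep $\omega=2\kappa E$, and let $o$ be the root. The tree has depth at most $\Delta$, so Lemma~\ref{lem:edge} gives
\begin{equation}\label{eq:spread}
 |e_j-e_o|\le2\Delta\omega\qquad(j\in[n]).
\end{equation}
Since $\sum_js_j=0$, definition \eqref{eq:errors} gives
\[
 \sum_{j=1}^ne_j=-\sum_{(h,g,k,\alpha)}\alpha(\xi_g),
\]
where the sum on the right runs over all wires. Group them into the pairs \eqref{eq:twins}. A pair contributes $\alpha(\xi_{j+1})-\alpha(\xi_{j+3})$. This has absolute value at most $\omega$, by \eqref{eq:mismatch} applied to the second wire of the pair. There are fewer than $n$ pairs, so the mean of the errors has absolute value at most $\omega$.

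Averaging \eqref{eq:spread} now gives $|e_o|\le(2\Delta+1)\omega$. Using \eqref{eq:spread} once more, and then \eqref{eq:kappa},
\[
 E\le(4\Delta+1)\,\omega\le10\Delta\kappa E\le\frac E2.
\]
Therefore $E=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:membership}}\label{app:membership}

Let $\Sigma=\{y\in\R^n_{\ge0}:\sum_jy_j=1\}$. We use the following case of the cake-cutting theorem of \cite{FHHH}. Suppose algebraic circuits define continuous functions $U_{aj}:\Sigma\to\R_{\ge0}$, where $U_{aj}(y)=0$ exactly when $y_j=0$. Then it is in FIXP to find $y\in\Sigma$ for which some permutation $\pi$ satisfies $U_{a\pi(a)}(y)=\max_jU_{aj}(y)$ for all $a$.

\begin{proof}[Proof of Proposition~\ref{prop:membership}]
For $y\in\Sigma$, put $w_j=y_j$ if $\chi=1$, and put $w_j=\max_ky_k+\min_ky_k-y_j$ if $\chi=-1$. In both cases $w\ge0$ and $\sum_kw_k\ge1/n$. Consider the division with lengths $w_j/\sum_kw_k$, and define
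\[
 R_{aj}(y)=\max_k\chi v_a(P_k)-\chi v_a(P_j)\ge0.
\]
We claim that $y_j=0$ implies $R_{aj}(y)>0$. For a cake, $P_j$ is empty and some piece is worth at least $1/n$. For a chore, $P_j$ has positive length and hence positive cost, while the piece indexed by a largest coordinate of $y$ is empty.

The functions $U_{aj}(y)=y_j/(y_j+R_{aj}(y))$ are therefore defined throughout $\Sigma$ and vanish exactly when $y_j=0$. They are at most one, with equality exactly when $P_j$ is a best piece for $a$. The cited theorem thus yields a point $y$ whose division is envy-free.

To recover the cuts by an SL map, add one coordinate per cut to the fixed-point circuit. Its new value is the corresponding partial sum of the numbers $w_j/\max\{1/n,\sum_kw_k\}$, truncated to $[0,1]$. Here $w$ is computed from the affine expressions that recover $y$. The enlarged circuit is a well-defined self-map, and at every fixed point the new coordinates are the cuts of an envy-free division. The piece lengths can be appended in the same way.
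\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AAM} M.~Abrahamsen, A.~Adamaszek, and T.~Miltzow. The art gallery problem is $\ER$-complete. \emph{Journal of the ACM}, 69(1), 2022.

\bibitem{ADG} A.~Alkan, G.~Demange, and D.~Gale. Fair allocation of indivisible goods and criteria of justice. \emph{Econometrica}, 59(4), 1991.

\bibitem{BK} S.~Barman and P.~Kulkarni. Approximation algorithms for envy-free cake division with connected pieces. In \emph{ICALP}, 2023. arXiv:2208.08670.

\bibitem{BR} S.~Barman and N.~Rathi. Fair cake division under monotone likelihood ratios. \emph{Mathematics of Operations Research}, 47(3), 2022.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{BN} S.~Br\^anzei and N.~Nisan. The query complexity of cake cutting. In \emph{NeurIPS}, 2022.

\bibitem{Datta} R.~S.~Datta. Universality of Nash equilibria. \emph{Mathematics of Operations Research}, 28(3), 2003.

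\bibitem{DFMS} A.~Deligkas, J.~Fearnley, T.~Melissourgos, and P.~G.~Spirakis. Computing exact solutions of consensus halving and the Borsuk--Ulam theorem. \emph{Journal of Computer and System Sciences}, 117, 2021.

\bibitem{DQS} X.~Deng, Q.~Qi, and A.~Saberi. Algorithmic solutions for envy-free cake cutting. \emph{Operations Research}, 60(6), 2012.

\bibitem{EY} K.~Etessami and M.~Yannakakis. On the complexity of Nash equilibria and other fixed points. \emph{SIAM Journal on Computing}, 39(6), 2010.

\bibitem{FHHH} A.~Filos-Ratsikas, K.~A.~Hansen, K.~H{\o}gh, and A.~Hollender. FIXP-membership via convex optimization: Games, cakes, and markets. In \emph{FOCS}, 2021. arXiv:2111.06878.

\bibitem{FHLT} A.~Filos-Ratsikas, A.~Hollender, M.~Latifian, and G.~Tyrovolas. Envy-free cake-cutting for five agents. arXiv:2611.33149, 2026.

\bibitem{GHS} P.~W.~Goldberg, A.~Hollender, and W.~Suksompong. Contiguous cake cutting: Hardness results and approximation algorithms. \emph{Journal of Artificial Intelligence Research}, 69, 2020.

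\bibitem{HR} A.~Hollender and A.~Rubinstein. Envy-free cake-cutting for four agents. In \emph{FOCS}, 2023. arXiv:2311.02075.

\bibitem{HLY} Y.~Huang, Z.~Liu, and Y.~Yan. On the complexity of exact autobidding equilibria. arXiv:2611.04475, 2026.

\bibitem{KRS} Y.~Kawase, B.~Roy, and M.~A.~Sanpui. PPAD-completeness of contiguous envy-free cake cutting with additive valuations. arXiv:2610.19690, 2026.

\bibitem{LTY} Z.~Liu, Y.~Tao, and Y.~Yan. Settling the complexity of Hylland--Zeckhauser equilibria. arXiv:2606.06317, 2026.

\bibitem{MS} S.~Mackenzie and M.~Suzuki. Nearly settling the complexity of connected $\varepsilon$-envy-free cake cutting. arXiv:2611.20890, 2026.

\bibitem{Robbins} H.~Robbins. Some complements to Brouwer's fixed point theorem. \emph{Israel Journal of Mathematics}, 5, 1967.

\bibitem{SS} M.~Schaefer and D.~\v{S}tefankovi\v{c}. Fixed points, Nash equilibria, and the existential theory of the reals. \emph{Theory of Computing Systems}, 60(2), 2017.

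\bibitem{Shimizu} N.~Shimizu. FIXP-completeness in second-price auctions. arXiv:2611.00543, 2026.

\bibitem{Stromquist80} W.~Stromquist. How to cut a cake fairly. \emph{American Mathematical Monthly}, 87(8), 1980.

\bibitem{Stromquist08} W.~Stromquist. Envy-free cake divisions cannot be found by finite protocols. \emph{Electronic Journal of Combinatorics}, 15, 2008.

\bibitem{Su99} F.~E.~Su. Rental harmony: Sperner's lemma in fair division. \emph{American Mathematical Monthly}, 106(10), 1999.

\bibitem{Woodall80} D.~R.~Woodall. Dividing a cake fairly. \emph{Journal of Mathematical Analysis and Applications}, 78(1), 1980.

\end{thebibliography}
\end{document}
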